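\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\pf}{\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\newtheorem{defi}[theo]{Definition}

\title{Stable rank one and real rank zero\\ for real forms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether stable rank one and real rank zero pass between a real
$C^*$-algebra and its complexification. We prove that a simple real
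$C^*$-algebra has stable rank one if and only if its complexification does,
and that in this case real rank zero passes from the complexification to the
real algebra. No assumption of nuclearity, separability or comparison is
made. We show that real rank zero does not pass in the other direction, even
for simple algebras of stable rank one. We also show that simplicity is
needed: because of an obstruction of order two, some AF algebra has a real
form with neither real rank zero nor stable rank one.
\end{abstract}

\section{Introduction}

A real form of a complex $C^*$-algebra $B$ is the algebra $A$ of fixed points
of a conjugate-linear $*$-automorphism $z\mapsto\bar z$ of period two. Then
$B=A+iA$, and every real $C^*$-algebra is in this way a real form of its
complexification. A unital real or complex $C^*$-algebra has {\em stable rank
one} if its invertible elements are dense \cite{Ri}, and {\em real rank zero}
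if its invertible self-adjoint elements are dense among the self-adjoint ones
\cite{BP}. For a non-unital algebra the definitions are applied to the
unitization.

A basic problem about real $C^*$-algebras is to decide which properties are
shared by $A$ and $B$. For the two ranks, the difficulty is that the real part
of an invertible element need not be invertible. Thus $C([0,1],\R)$ does not
have stable rank one although $C([0,1],\C)$ does. In the other direction, if
$\DD$ is the closed unit disc and $\HH$ the algebra of quaternions, then
$C(\DD,\HH)$ has stable rank one and its complexification $C(\DD,M_2(\C))$ does
not. These examples say nothing about real rank zero, nor about simple
algebras, where the two ranks are of most interest.

Positive answers are known for special classes. For purely infinite simple
algebras we refer to Stacey \cite{S1} and to Boersema, Ruiz and Stacey
\cite{BRS}. In the finite case, Stacey \cite{S2} proved that tracial rank zero
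passes to the real forms of a simple separable unital algebra with a unique
trace. On the negative side, Boersema and Ruiz \cite{BR} showed that stability
may fail to pass to a real form of a simple algebra.

The problem is the conjugate-linear counterpart of Blackadar's questions
\cite{Bl} on the ranks of algebras associated to finite group actions. In that
setting, Elliott \cite{E2} showed that real rank zero may be lost under an
action of $\Z/2$. Jeong, Osaka, Phillips and Teruya \cite{JOPT} bounded the
stable rank for inclusions of finite index. They also obtained cancellation of
projections for inclusions of finite depth, when the smaller algebra is simple,
has stable rank one, and has a nonzero projection in each nonzero hereditary
subalgebra. As far as we know, the problem for real forms was open both for
general simple algebras and for AF algebras.

\bigskip

In this paper we solve the problem for stable rank one and arbitrary simple
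algebras: if $A$ is simple, then $A$ has stable rank one if and only if $B$
does, Theorem \ref{stable}. As in R\o rdam's work \cite{Ro}, the proof starts
by replacing a non-invertible element with a zero divisor. We write the latter
as a sum of terms which are small compared with its kernel, and add these terms
one at a time. Each step requires an approximate solution of a single linear
equation. Unlike invertibility, the existence of such solutions can be
transferred between $A$ and $B$, by allowing two unknowns instead of one.

A self-adjoint version of the argument shows that if a simple algebra has real
rank zero and stable rank one, then so do all its real forms, Theorem
\ref{real}. The converse is false: there is a simple real $C^*$-algebra with
both properties whose complexification does not have real rank zero, Theorem
\ref{converse}. We do not know whether the assumption on the stable rank can
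be removed from Theorem \ref{real}, see Question \ref{q}.

Finally we construct a real form of an AF algebra which contains a self-adjoint
contraction at distance $1$ from the invertible elements, Theorem \ref{AF}. So
without simplicity both properties may be lost, even when the complexification
is AF. The obstruction is the generator of $\pi_1(SO(m))=\Z/2$.

\section{Stable rank one}

Throughout, $A$ is a real $C^*$-algebra, $B=A+iA$ is its complexification, and
$C$ stands for either of them. We let $\tilde C$ be $C$ if $C$ is unital, and
its unitization otherwise. An element of $\tilde A$ which is invertible in
$\tilde B$ is invertible in $\tilde A$, since its inverse is fixed by
conjugation. By scaling, it is enough to test the definitions of the two ranks
on elements of $1+C$.

For an element or a column $v$ we write $|v|^2=v^*v$. The map
$\re z=(z+\bar z)/2$ from $\tilde B$ onto $\tilde A$ is positive, and
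\begin{equation}\label{re}
\re(|z|^2)=|\re z|^2+|\im z|^2,\qquad |z|^2\leq 2\re(|z|^2).
\end{equation}
If $C$ has stable rank one, then the invertible elements are dense in each
$M_k(\tilde C)$. The usual proof works over both fields: perturb the first
diagonal entry to make it invertible, clear its row and column, and use
induction.

Recall that a complex $C^*$-algebra is {\em elementary} if it is isomorphic to
the algebra of compact operators on some Hilbert space. Two cases of our
problem are immediate.

\begin{lemm}\label{trivial}
Let $A$ be simple, and assume that $B$ is either not simple or elementary. Then
$A$ has stable rank one (resp. real rank zero) if and only if $B$ does.
\end{lemm}

\pf Let $J$ be a non-trivial closed ideal of $B$. The ideals $J\cap\bar J$ and
$J+\bar J$ are complexifications of ideals of $A$, hence $B=J\oplus\bar J$. The
map $z\mapsto z+\bar z$ is then a real $*$-isomorphism from $J$ onto $A$, and
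the conclusion follows. If $B$ is elementary, every $x\in\tilde B$ has countable
spectrum. So $x+\lambda$ is invertible for arbitrarily small real $\lambda$, and
both algebras have both properties. \pff

\begin{defi}
A {\em system} in $C$ is a family $(s_0,\dots,s_k)$ of elements of $C$ such that
$s_i^*s_j=\delta_{ij}g$, where $g$ is a positive contraction which belongs to
$A$. We call $g$ the {\em modulus} of the system.
\end{defi}

The modulus is required to be real even when $C=B$. Apart from this point, the
next lemma is a standard form of Glimm's halving lemma.

\begin{lemm}\label{systems}
Assume that $B$ is simple and not elementary. Let $c\in C$ be positive and
nonzero, and let $k\geq1$. Then $\overline{cC}$ contains a system
$(s_0,\dots,s_k)$ whose modulus $g$ satisfies $ge=e$ for some nonzero positive
$e\in A$.
\end{lemm}

\pf Each nonzero hereditary subalgebra of $C$ contains two nonzero orthogonal
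positive elements. Otherwise, by functional calculus, it would contain a nonzero
projection $p$ such that all positive elements of $pCp$ are multiples of $p$.
Then $pCp$ would be a real normed division algebra, hence finite dimensional,
and $B$ would be elementary. By iteration, $\overline{cCc}$ contains any finite
number of pairwise orthogonal nonzero positive elements.

Next we claim that for any nonzero positive $c_1,\dots,c_n\in C$ there are
$z_j\in\overline{c_jC}$ and $d\neq0$ with $|z_j|^2=d$ for all $j$. This is clear
for $n=1$. Given such $z_1,\dots,z_n$ and a further element $c_{n+1}$, simplicity
provides $y\in C$ with $w=c_{n+1}yd\neq0$. Since $|w|\in\overline{dCd}$, the
limits
$$z_j'=\lim_{m\to\infty}z_j(d+1/m)^{-1/2}|w|$$
exist in $\overline{c_jC}$ and satisfy $|z_j'|^2=|w|^2$. The family
$z_1',\dots,z_n',w$ proves the claim for $n+1$.

Now choose pairwise orthogonal nonzero positive elements
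$c_0,\dots,c_k,c_0',\dots,c_k'$ in $\overline{cCc}$. If $C=A$, apply the claim to
the $c_j$. If $C=B$, apply it to the $c_j$ and the conjugates of the $c_j'$
together, obtaining elements $u_j$ and $u_j'$ with $|u_j|^2=|u_j'|^2=d_0$, and
put $z_j=u_j+\overline{u_j'}$, $d=d_0+\bar d_0$. In both cases we have
$z_j\in\overline{cC}$ and $z_i^*z_j=\delta_{ij}d$, with $0\neq d\in A$. We may
assume that $\norm d=1$, and we take
$$s_j=z_j\max(d,1/2)^{-1/2},\qquad g=\min(2d,1),\qquad e=(d-1/2)_+.$$
\pff

The hypothesis on the stable rank will enter only through the following lemma.
The device of adding the complementary element $1-g$ is related to the proof of
weak cancellation by R\o rdam and Winter \cite{RW}.

\begin{lemm}\label{elimination}
Assume that $C$ has stable rank one, and let $g\in C$ be a positive contraction.
Let $T\in M_k(C)$ and a column $t\in C^k$ satisfy $gT=T$ and $gt=t$. Then for
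every $\eta>0$ there is a column $v\in\tilde C^k$ such that
\begin{equation}\label{solve}
|t+Tv|^2+|(1-g)v|^2\leq\eta|v|^2.
\end{equation}
\end{lemm}

\pf Let $U_0=T+(1-g)1_k$. Choose an invertible $U\in M_k(\tilde C)$ with
$\norm{U_0-U}^2\leq\eta$, and put $v=-U^{-1}t$. Then
$$(t+Tv)+(1-g)v=(U_0-U)v.$$
The two columns on the left are orthogonal, because $(1-g)(t+Tv)=0$. This gives
(\ref{solve}). \pff

Case ii) of the next lemma is the step where we pass from one algebra to the
other.

\begin{lemm}\label{orthogonal}
Let $(s_0,\dots,s_k)$ be a system in $C$ with modulus $g$, and let
$a_1,\dots,a_l\in C$ satisfy $a_jg=a_j$. Assume that one of the following holds:
\begin{itemize}
\item[i)] $l=k$ and $C$ has stable rank one;
\item[ii)] $l=1$, $k=2$, and the one of $A$, $B$ which is not $C$ has stable
rank one.
\end{itemize}
Then for every $\eps>0$ there is $\rho\in\sum_is_i\tilde C$ such that
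$$|\rho|^2\geq g\qquad\text{and}\qquad
|a_j^*\rho|^2\leq\eps^2|\rho|^2\quad(1\leq j\leq l).$$
\end{lemm}

\pf Consider the column $t=(a_j^*s_0)_{j\leq l}$ and the $l\times k$ matrix
$T=(a_j^*s_i)_{j\leq l,\,1\leq i\leq k}$. We have $gt=t$ and $gT=T$. We first
show that (\ref{solve}) has a solution $v\in\tilde C^k$ for every $\eta>0$. In
case i) this is Lemma \ref{elimination}. In case ii) write $T=(T_1,T_2)$.

If $C=A$, we apply Lemma \ref{elimination} in $B$, with matrices of size one, to
find $w=v_1+iv_2$, where $v_1,v_2\in\tilde A$, such that
$$|t+(T_1-iT_2)w|^2+|(1-g)w|^2\leq\eta|w|^2.$$
The real part of $t+(T_1-iT_2)w$ is $t+T_1v_1+T_2v_2$. Applying the positive map
$\re$ to the inequality and using (\ref{re}), we obtain (\ref{solve}) for the
column $v$ with entries $v_1,v_2$.

If $C=B$, we apply Lemma \ref{elimination} in $A$, with $\eta/2$, to
$$\begin{pmatrix}\re t\\ \im t\end{pmatrix}\qquad\text{and}\qquad
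\begin{pmatrix}\re T_1&\re T_2\\ \im T_1&\im T_2\end{pmatrix}.$$
This is allowed since $g$ is real. By (\ref{re}), the resulting
$v\in\tilde A^2$ satisfies (\ref{solve}).

Now take $\eta=\min(1/4,\eps^2/2)$ and put $\rho=s_0+\sum_{i\geq1}s_iv_i$, so that
$|\rho|^2=g+v^*gv\geq g$. From $g+(1-g)^2\geq3/4$ and (\ref{solve}) we get
$v^*gv\geq\frac12|v|^2$. Therefore
$$\sum_j|a_j^*\rho|^2=|t+Tv|^2\leq\eta|v|^2\leq2\eta|\rho|^2\leq\eps^2|\rho|^2.$$
\pff

Let ${\cal G}$ denote the closure of the set of invertible elements of
$\tilde C$. It is self-adjoint, closed under products, and contains the positive
elements.

\begin{lemm}\label{step}
Assume that the one of $A$, $B$ which is not $C$ has stable rank one. Let
$(s_0,s_1,s_2)$ be a system in $C$ with modulus $g$. Let $x\in{\cal G}$ and
$a,b\in C$ satisfy
$$ag=a,\qquad gb=b,\qquad xs_i=bs_i=0\quad(i=0,1,2).$$
Then $x+ab\in{\cal G}$.
\end{lemm}

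\pf Put $h=|x|$, so that $hs_i=0$. By polar decomposition of invertible
approximants, $x$ is a limit of elements $uh$ with $u$ unitary. Since
$uh+ab=u(h+u^*ab)$, it is enough to prove that $h+ab\in{\cal G}$ whenever
$ag=a$.

Fix $\eps>0$, and let $\rho$ be given by Lemma \ref{orthogonal} ii) for $a_1=a$.
Then $h\rho=b\rho=0$. Choose continuous functions
$\psi,\chi:[0,\infty)\to[0,1]$ which vanish near $0$, with $\psi=1$ on
$[\eps^2,\infty)$ and $\chi\psi=\psi$. Let
$\psi_0(\lambda)=(\psi(\lambda)/\lambda)^{1/2}$ and
$\chi_0(\lambda)=(\chi(\lambda)/\lambda)^{1/2}$, and put
$$r=\rho\,\psi_0(\rho^*\rho),\qquad z=\rho\,\chi_0(\rho^*\rho),\qquad
a'=(1-zz^*)a.$$
We have $zz^*r=r$, hence $r^*a'=0$. Moreover $\norm z\leq1$, and
$\norm{a^*z}\leq\eps$ because $|a^*\rho|^2\leq\eps^2|\rho|^2$. So
$\norm{a-a'}\leq\eps$. Finally, $n=1-r^*r=1-\psi(\rho^*\rho)$ satisfies
$ngn\leq n\rho^*\rho n\leq\eps^2$, and therefore
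$$\norm{b-r^*rb}=\norm{ng^{1/2}b}\leq\eps\norm b.$$

The elements $a'r^*$ and $rb$ have square zero, and $hr=0$. So for $\delta>0$
the element
$$(1+\delta^{-1}a'r^*)(h+\delta^2)(1+\delta^{-1}rb)
=h+\delta^2+\delta(a'r^*+rb)+a'r^*rb$$
is invertible. Letting $\delta\to0$ we see that $h+a'r^*rb\in{\cal G}$, and
letting $\eps\to0$ that $h+ab\in{\cal G}$. \pff

Observe that $x+ab$ again annihilates the $s_i$. The same system may therefore
be used any number of times.

\begin{theo}\label{stable}
A simple real $C^*$-algebra has stable rank one if and only if its
complexification has stable rank one.
\end{theo}

\pf By Lemma \ref{trivial} we may assume that $B$ is simple and not elementary.
Suppose that one of $A$, $B$ has stable rank one, let $C$ be the other, and let
$x\in1+C$ be non-invertible. Replacing $x$ with $x^*$ if necessary, we may assume
that $|x|$ is not invertible.

Let $0<\eps<1/2$, and put
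$$c=(\eps-|x|)_+,\qquad f=\min\big(\eps^{-1}(|x|-\eps)_+,\,1\big).$$
Then $c$ is a nonzero element of $C$, $fc=0$, and $\norm{x-xf}\leq2\eps$. Let
$(s_0,s_1,s_2)$, $g$ and $e$ be given by Lemma \ref{systems}, so that $fs_i=0$.

As $C$ is simple, $x-1$ is a limit of finite sums $\sum_jy_je^2z_j$ with
$y_j,z_j\in C$. Hence $xf=f+(x-1)f$ is a limit of elements
$$f+\sum_{j=1}^na_jb_j,\qquad a_j=y_je,\quad b_j=ez_jf.$$
Here $a_jg=a_j$, $gb_j=b_j$ and $b_js_i=0$. Since $f\in{\cal G}$, $n$
applications of Lemma \ref{step} show that each such element belongs to
${\cal G}$. Thus $xf\in{\cal G}$, and $x\in{\cal G}$ because $\eps$ was
arbitrary. \pff

\section{Real rank zero}

By a theorem of Brown and Pedersen \cite{BP}, every hereditary subalgebra of a
complex $C^*$-algebra of real rank zero has an approximate unit of projections.
These projections need not be real, but they define real projections in matrices
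of size two.

\begin{lemm}\label{double}
Assume that $B$ has real rank zero, and let $h\in A$ be positive. For every
$\eps>0$ there is a projection $q\in M_2(\overline{hAh})$ such that
$\norm{(1-q)\diag(h,h)}\leq\eps$.
\end{lemm}

\pf Take a projection $p\in\overline{hBh}$ with $\norm{h-ph}\leq\eps$, and let $q$
be its image under the real $*$-homomorphism
$$z\mapsto\begin{pmatrix}\re z&-\im z\\ \im z&\re z\end{pmatrix}.$$
\pff

Let ${\cal S}$ denote the closure of the set of invertible self-adjoint elements
of $\tilde A$. In the self-adjoint analogue of Lemma \ref{step} there is a sign
to respect. To add a positive term to $x$, we need an invertible approximant of
$x$ which is positive on a large enough part of the kernel of $x$. We shall use
Lemma \ref{double} to change the sign where this fails.

\begin{lemm}\label{sastep}
Assume that $A$ has stable rank one and that $B$ has real rank zero. Let
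$(w_0,\dots,w_4)$ be a system in $A$ whose modulus is a projection $p$. If
$x\in{\cal S}$ satisfies $xw_i=0$ for all $i$, and $a\in Ap$, then
$x\pm aa^*\in{\cal S}$.
\end{lemm}

\pf Since ${\cal S}=-{\cal S}$, it is enough to consider $x+aa^*$. Let $\eps>0$ be
small; the constants implicit in $O(\eps)$ below are absolute. Choose an
invertible self-adjoint $y$ with $\norm{x-y}\leq\eps$. Let $P\in\tilde A$ be the
spectral projection of $y$ for $(-\infty,0)$, and let $Q=1-P$.

Given at most four elements $a_j\in Ap$, let $\rho$ be as in Lemma
\ref{orthogonal} i) and put $r=\rho\,(p|\rho|^2p)^{-1/2}$, the inverse being taken
in $pAp$. Then $r^*r=p$, $xr=0$ and $\norm{a_j^*r}\leq\eps$. We apply this first
to $a,Pa$, obtaining $r_1$, and then to $a,Pa,r_1,Pr_1$, obtaining $r_2$. Thus
$r_i^*r_i=p$, and each of the elements
\begin{equation}\label{small}
yr_i,\qquad a^*r_i,\qquad a^*Pr_i,\qquad r_1^*r_2,\qquad r_1^*Pr_2
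\end{equation}
has norm at most $\eps$.

We now find the projection on which the sign will be changed. Let $R$ be the row
$(r_1,r_2)$, and define in $pAp$
$$m=r_1^*Qr_1+r_2^*Qr_2,\qquad h=(p/4-m)_+.$$
Let $q\in M_2(\overline{hAh})$ be given by Lemma \ref{double}. Since
$hmh\leq h^2/4$, we have $q\diag(m,m)q\leq q/4$. By (\ref{small}),
$R^*PR\geq\diag(p-m,p-m)-\eps$. So for $\eps\leq1/4$,
\begin{equation}\label{half}
qR^*PRq\geq q/2.
\end{equation}
Put $V=PRq\,(qR^*PRq)^{-1/2}$, with the inverse taken in $qM_2(A)q$. Then
$E=VV^*$ is a projection in $A$, $E\leq P$, and $EPRq=PRq$. Since $yPR=PyR$, we
also have $\norm{yE}=O(\eps)$. Hence
$$y_1=QyQ+\eps E+(P-E)y(P-E)$$
satisfies $\norm{y_1-y}=O(\eps)$. It commutes with $Q+E$, it is positive and
invertible in the corner defined by $Q+E$, and it is negative and invertible in
the complementary corner.

Next we place a copy of $p$ under $Q+E$. Let
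$$\kappa=q\begin{pmatrix}h\\0\end{pmatrix},\qquad
\zeta=Q(r_1+r_2)+PR\kappa\ \in\ (Q+E)Ap.$$
The two terms of $\zeta$ are orthogonal. By (\ref{small}), (\ref{half}) and the
choice of $q$,
$$|\zeta|^2=|Q(r_1+r_2)|^2+\kappa^*R^*PR\kappa\geq m+\tfrac12h^2-O(\eps)p.$$
As $\lambda+\frac12(\frac14-\lambda)_+^2\geq\frac1{32}$ for all $\lambda\geq0$, it
follows that $|\zeta|^2\geq p/64$ when $\eps$ is small enough. So
$\xi=\zeta(\zeta^*\zeta)^{-1/2}$ satisfies $\xi^*\xi=p$, and $F=\xi\xi^*$ is a
projection under $Q+E$. By (\ref{small}), $y\xi$ and $a^*\xi$ have norm
$O(\eps)$. Therefore the elements
$$y_2=(1-F)y_1(1-F),\qquad a'=(1-F)a$$
satisfy $\norm{y_2-x}=O(\eps)$ and $\norm{a'-a}=O(\eps)$.

The element $y_2$ is invertible in $(1-F)\tilde A(1-F)$. Indeed it is the direct
sum of a positive invertible element on $Q+E-F$ and a negative invertible element
on $P-E$. Also $a'\xi^*$ has square zero. So for $\delta>0$ the self-adjoint
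element
$$(1+\delta^{-1}a'\xi^*)(y_2+\delta^2F)(1+\delta^{-1}a'\xi^*)^*
=y_2+\delta^2F+\delta(a'\xi^*+\xi a'^*)+a'a'^*$$
is invertible. We conclude by letting first $\delta$ and then $\eps$ tend to $0$.
\pff

\begin{theo}\label{real}
Let $A$ be a simple real $C^*$-algebra whose complexification has real rank zero
and stable rank one. Then $A$ has real rank zero and stable rank one.
\end{theo}

\pf By Theorem \ref{stable}, $A$ has stable rank one, and by Lemma \ref{trivial}
we may assume that $B$ is simple and not elementary. Let $x\in1+A$ be
self-adjoint and non-invertible, let $0<\eps<1$, and put $c=(\eps-|x|)_+$.

Lemma \ref{systems} provides a system $(s_0,\dots,s_9)$ in $\overline{cA}$, with
associated elements $g$ and $e$. By Lemma \ref{double} there is a nonzero
projection $q\in M_2(\overline{eAe})$, and $\diag(g,g)q=q$. For $0\leq j\leq4$ let
$S_j$ be the row $(s_{2j},s_{2j+1})$, and put $w_j=S_jqS_0^*$. This is a system
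whose modulus is the nonzero projection $p=S_0qS_0^*$. The projection
$\Pi=\sum_jw_jw_j^*$ belongs to $\overline{cAc}$, so $\norm{x\Pi}\leq\eps$. Thus
$x'=(1-\Pi)x(1-\Pi)$ satisfies $\norm{x-x'}\leq2\eps$.

Since $B$ is simple, each of its positive elements is a limit of finite sums of
elements $bpb^*$, $b\in B$. The same holds in $A$, because
$$\re(bpb^*)=(\re b)p(\re b)^*+(\im b)p(\im b)^*.$$
Applying this to the positive and negative parts of $x-1$, we see that $x'$ is a
limit of elements
$$(1-\Pi)+\sum_{j=1}^n\pm a_ja_j^*,\qquad a_j\in(1-\Pi)Ap.$$
All the partial sums annihilate the $w_i$, and $1-\Pi\in{\cal S}$. By Lemma
\ref{sastep} and induction, $x'\in{\cal S}$. Hence $x\in{\cal S}$. \pff

The converse fails because real self-adjoint elements cannot distinguish two
traces of $B$ which are exchanged by the conjugation. Our example is an inductive
limit of interval algebras with prescribed eigenvalue maps, a kind of
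construction used in the complex case in \cite{E2} and \cite{G}.

\begin{theo}\label{converse}
There exists a simple separable unital real $C^*$-algebra of real rank zero and
stable rank one whose complexification does not have real rank zero.
\end{theo}

\pf Let $X=[-1,1]$. The algebra $B_k=C(X,M_k(\C))$ has the real form
$$A_k=\{f\in B_k:\ f(-t)=\overline{f(t)}\ \text{ for all }t\},$$
where matrices are conjugated entrywise. For a continuous map $\lambda:X\to X$
define $\varphi_\lambda:B_k\to B_{2k}$ by
$$\varphi_\lambda(f)(t)=W\diag\big(f(\lambda(t)),f(-\lambda(-t))\big)W^*,\qquad
W=\frac1{\sqrt2}\begin{pmatrix}1&1\\ i&-i\end{pmatrix}\otimes1_k.$$
Conjugation exchanges the two block columns of $W$, so
$\varphi_\lambda(A_k)\subset A_{2k}$.

Starting from $k_1=1$, we define $\varphi_n:B_{k_n}\to B_{k_{n+1}}$ as the block
diagonal sum of the $\varphi_\lambda$ for the following $N_n+L_n+1$ maps
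$\lambda$. First divide $X$ into $N_n$ equal intervals, and for each of them take
the continuous map which is $-1$ to its left, $1$ to its right, and affine on it.
Then take the constant maps with values $c_j=-1+2j/L_n$, $0\leq j\leq L_n$. The
$\varphi_n$ are unital and injective. Let $A$ and $B$ be the inductive limits of
the $A_{k_n}$ and of the $B_{k_n}$.

For an element $f$ of some stage, let $f_n$ be its image in $B_{k_n}$, and put
$$\omega_n(f)=\sup\{\norm{f_n(s)-f_n(t)}:\ |s-t|\leq2/L_n\}.$$
We fix a dense sequence in each stage as it is constructed. We choose $L_n$ so
that $\omega_n(f)\leq1/n$ for the first $n$ terms of each of the first $n$
sequences. Then $\omega_n(f)\to0$ for every $f$ in any stage. Having chosen $L_n$,
we choose $N_n$ so that $\theta_n=N_n/(N_n+L_n+1)\geq1-4^{-n}$. Thus
$\prod_n\theta_n\geq2/3$.

A nonzero $*$-homomorphism $\pi$ on $B$ is isometric on the constant matrices of
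each stage. Since $f_{n+1}$ has each $f_n(c_j)$ as a constant direct summand,
$$\norm{\pi(f)}\geq\max_j\norm{f_n(c_j)}\geq\norm f-\omega_n(f).$$
So $\pi$ is isometric. It follows that $B$ is simple, and hence so is $A$. The
$B_k$ have stable rank one, therefore $B$ does, and $A$ does by Theorem
\ref{stable}.

We check that $A$ has real rank zero. Let $f$ be a real self-adjoint element of
some stage. Fix $\eps>0$, and $n$ with $\omega_n(f)\leq\eps$. The ordered
eigenvalues $\mu_i(t)$ of $f_n(t)$ are even functions of $t$. So the eigenvalues
of $f_{n+1}(t)$ are the numbers $\mu_i(\lambda(t))$ and $\mu_i(\lambda(-t))$. At
any $t$, at most one of the non-constant maps $\lambda$ takes a value other than
$\pm1$. For fixed $i$, the list $(\mu_i(\lambda(t)))_\lambda$ therefore consists
of $N_n-1$ copies of $\mu_i(1)$, and of the values of $\mu_i$ at
$c_0,\dots,c_{L_n}$ and at one further point. When these $L_n+2$ points are put in
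increasing order, each of them varies by at most $2/L_n$ with $t$. Consequently
each ordered eigenvalue of $f_{n+1}(t)$ varies by at most $\eps$ on $X$.

The Hermitian matrices with a multiple eigenvalue form a finite union of
submanifolds of codimension at least three. So the restriction of $f_{n+1}$ to
$[0,1]$ is within $\eps$ of a path of Hermitian matrices with simple spectrum
which starts at a real symmetric matrix. This path extends to an element
$f'=\sum_i\mu_i'p_i$ of $A_{k_{n+1}}$. Its spectral projections $p_i$ belong to
$A_{k_{n+1}}$, and its eigenvalues $\mu_i'$ vary by at most $3\eps$. Replacing each
$\mu_i'$ with a suitable nonzero constant, we obtain an invertible self-adjoint
element of $A$ within $5\eps$ of $f$.

Finally let $h\in B_1$ be given by $h(t)=t$. At least two thirds of the eigenvalues
of $h_n(1)$ equal $1$, and at least two thirds of those of $h_n(-1)$ equal $-1$.
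Let $y\in B_{k_n}$ be self-adjoint with $\norm{y-h_n}<1$. Then $y(1)$ and $y(-1)$
have different numbers of positive eigenvalues, so $y$ is not invertible. Hence
$B$ does not have real rank zero. \pff

\section{A real form of an AF algebra}

The proofs of Theorems \ref{stable} and \ref{real} use the fact that the
approximate kernel of a non-invertible element generates the whole algebra as an
ideal. When it generates a proper ideal, an obstruction of order two may appear.
Its model is the classical conical crossing of eigenvalues in the family of real
symmetric matrices
$$H(z)=\begin{pmatrix}\re z&\im z\\ \im z&-\re z\end{pmatrix},\qquad z\in\DD.$$

We shall use the following results on complex $C^*$-algebras. Hereditary
subalgebras of AF algebras are AF \cite{E1}, and an extension of an AF algebra by
an AF algebra is AF \cite{Br}. Further, let $(z_n)$ be a dense sequence in the
sphere $S^2$, and let
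$$D=\varinjlim\big(C(S^2,M_{2^n}(\C)),\ f\mapsto\diag(f,f(z_n))\big).$$
Then $D$ is AF. Indeed, $D$ is simple and has real rank zero by Goodearl \cite{G}.
We have $K_1(D)=0$ and $K_0(D)=\Z[1/2]\oplus\Z$, with the strict order given by the
first coordinate, and this is the ordered group of a simple AF algebra \cite{EHS}.
By Elliott and Gong \cite{EG}, simple unital inductive limits of real rank zero of
direct sums of matrix algebras over finite complexes of dimension at most three
are classified by their ordered $K$-theory with the class of the unit.

\begin{theo}\label{AF}
There exists a unital real $C^*$-algebra $A$ whose complexification is AF, and
which contains a self-adjoint element of norm $1$ at distance $1$ from the
invertible elements. In particular $A$ has neither real rank zero nor stable rank
one.
\end{theo}

\pf For $n\geq2$ let $A_n$ be the set of $f\in C(\DD,M_{2^n}(\R))$ for which there
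exist $\alpha,\beta\in\R$ and $c\in M_{2^n-2}(\R)$ such that
$$f(z)=\diag\big(\alpha1_2+\beta H(z),\,c\big)\qquad\text{whenever }|z|=1.$$
Since $H(z)^2=1_2$ on the unit circle, $A_n$ is a unital real $C^*$-algebra, and
$\sigma(f)=(\alpha+\beta,\alpha-\beta)$ defines a $*$-homomorphism from $A_n$ onto
$\R\oplus\R$. Let $(z_n)$ be a dense sequence in the open disc. The maps
$f\mapsto\diag(f,f(z_n))$ are unital embeddings of $A_n$ into $A_{n+1}$ which
preserve $\sigma$. We let $A$ be the inductive limit.

Identify $S^2$ with $\DD/\partial\DD$, and let $\infty$ be the image of the
boundary. The complexification of the kernel of $\sigma$ in $A_n$ is
$$\{f\in C(S^2,M_{2^n}(\C)):\ f(\infty)\in0_2\oplus M_{2^n-2}(\C)\},$$
which is a hereditary subalgebra of $C(S^2,M_{2^n}(\C))$. The limit $I$ of these
algebras satisfies $IDI\subset I$. So $I$ is a hereditary subalgebra of $D$, and is
AF. The complexification $B$ of $A$ contains $I$ as an ideal with quotient
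$\C\oplus\C$, and therefore $B$ is AF.

Let $x=\diag(H,1_2)\in A_2$. This element is self-adjoint, $\norm x=1$, and
$\sigma(x)=(1,-1)$. Suppose that $\norm{y-x}<1$ for some invertible $y\in A$. We
may assume that $y$ belongs to some $A_n$, and then it is invertible in $A_n$. The
restriction of $y$ to the circle is a null-homotopic loop in $GL_{2^n}(\R)$, since
it extends to the disc. This loop has the form $\diag(\alpha1_2+\beta H(z),c)$,
with $\alpha+\beta>0>\alpha-\beta$. By linear interpolation it is homotopic in
$GL_{2^n}(\R)$ to
$$e^{i\theta}\mapsto\diag(H(e^{i\theta}),c)=
\diag\left(\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix},1_{2^n-2}\right)\diag(1,-1,c).$$
Up to a constant factor, this is the loop which generates $\pi_1(SO(2^n))=\Z/2$, a
contradiction. So the distance from $x$ to the invertible elements is at least $1$.
It is at most $\norm x=1$, since $0$ is a limit of invertible elements. \pff

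One implication is not decided by our results. A simple $C^*$-algebra of real rank
zero may be stably finite without having stable rank one \cite{X}. So Theorem
\ref{real} and the purely infinite case do not cover all simple algebras of real
rank zero.

\begin{ques}\label{q}
Does every real form of a simple $C^*$-algebra of real rank zero have real rank
zero?
\end{ques}

\end{document}
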